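\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\del}{\backslash}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\join}{\lor}
\newcommand{\meet}{\land}
\newcommand{\mc}{\mathcal}

\title{A Characterization of Transversal Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A Tr-lattice is a lattice that arises as the lattice of cyclic flats
  only of transversal matroids.  Answering two questions of Bonin, we
  prove that a lattice is a Tr-lattice if and only if each of its
  elements has at most two covers, and that every minor of a matroid
  with such a lattice of cyclic flats is transversal.  More generally,
  we characterize the matroids all of whose minors are transversal by
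  inequalities at the cyclic flats with three or more covers.  For an
  arbitrary lattice, we determine which Mason--Ingleton inequalities
  hold automatically, and we find the unique minimal set of these
  inequalities that forces a matroid with that lattice to be
  transversal.  We also construct Tr-lattices of every dimension.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{cyclic flats} of a matroid $M$, that is, the flats that are
unions of circuits, form a lattice $\mc{Z}(M)$ under inclusion.
(Matroids and lattices are finite throughout.)  Following
Bonin~\cite{trl}, we call $L$ a \emph{Tr-lattice} if every matroid $M$
with $\mc{Z}(M)\cong L$ is transversal.  Acketa found the first
examples (see~\cite[Section~5]{trl}), and Bonin and de
Mier~\cite{cyclic} added all lattices of width at most two.  The main
theorem of~\cite{trl} has two parts: an antichain of cyclic flats that
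has a special ordering, called an MI-ordering, satisfies the
Mason--Ingleton inequality; and if all antichains of $\mc{Z}(M)$ have
such orderings, then all minors of $M$ are transversal.  Bonin also
gave Tr-lattices that this theorem misses and proved that no element
of a Tr-lattice has more than two covers.  He asked whether the
condition on covers is sufficient, and whether the conclusion about
minors holds for all Tr-lattices~\cite[Problems~1 and~5]{trl}.  To our
knowledge, both questions have remained open.  We show that both
answers are affirmative, and we replace the hypothesis in each part of
his theorem by one that is necessary and sufficient.

The closest recent work concerns the contraction of one element from a
transversal matroid.  Bastida~\cite{bastida} gave a polynomial-time
algorithm that decides whether the result is transversal.
Toft~\cite{toft}, motivated by the problem of finding the largest
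minor-closed class of transversal matroids, gave a structural
criterion and used it to find a minor-closed class that contains the
bicircular and multi-path matroids.  Our main theorem describes the
largest such class, though by rank inequalities rather than by a
structure theorem.

Section~\ref{sec:background} collects the tools we need.
Section~\ref{sec:main} proves the main theorem and the
characterization of Tr-lattices.  Section~\ref{sec:essential} extends
that characterization to arbitrary lattices by identifying exactly
which Mason--Ingleton inequalities must be checked; in particular, if
no element has more than $k$ covers, then antichains of size at most
$k$ suffice.  Section~\ref{sec:examples} treats closure properties and
dimension, and the last section lists some questions that remain.

\section{Background}\label{sec:background}

Our references are~\cite{ox} for matroids and~\cite{tomt} for ordered
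sets.  We write $\bigcap(\mc{F})$ and $\bigcup(\mc{F})$ for the
intersection and union of the sets in $\mc{F}$, and $[t]$ for
$\{1,2,\ldots,t\}$.

Let $L$ be a lattice, with least element $\hat{0}$ and greatest
element $\hat{1}$.  The \emph{covers} of $x\in L$ are the minimal
elements of $\{y\,:\,y>x\}$; they form the set $\cov(x)$.  Let $F_x$
be the principal filter $\{y\,:\,y\geq x\}$.  For a nonempty subset
$A$ of $L$ with meet $z$, set
$$F_A=\bigcup_{a\in A}F_a \qquad\text{and}\qquad D(A)=F_z-F_A.$$
The \emph{dimension} of $L$ is the least $d\geq 1$ for which $L$
embeds, as an ordered set, in a product of $d$ chains.

For a flat $X$ of $M$, the union of the circuits in $X$ is the largest
cyclic flat in $X$; the other elements of $X$ are isthmuses of $M|X$.
In $\mc{Z}(M)$, the join $X\join Y$ is $\cl(X\cup Y)$, and the meet
$X\meet Y$ is the union of the circuits in $X\cap Y$.  The lattice
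$\mc{Z}(M^*)$ is isomorphic to the order dual of $\mc{Z}(M)$.
Deletions of transversal matroids are transversal.

The first result is due to Mason and Ingleton~\cite{ingleton}; for a
proof, see~\cite[Theorem~3.2]{bkm}.

\begin{prop}\label{prop:mi}
  A matroid $M$ is transversal exactly when each nonempty antichain
  $\mc{A}$ of $\mc{Z}(M)$ satisfies
  \begin{equation}
    r\bigl(\bigcap(\mc{A})\bigr) \leq
    \sum_{\emptyset\ne\mc{F}\subseteq\mc{A}}
    (-1)^{|\mc{F}|+1} r\bigl(\bigcup(\mc{F})\bigr).\tag{MI}
  \end{equation}
\end{prop}

By semimodularity, inequality (MI) always holds when $|\mc{A}|\leq 2$.
We construct matroids with the following axioms of Sims~\cite{sims}
and of Bonin and de Mier~\cite{cyclic}.

\begin{prop}\label{prop:axioms}
  Let $\mc{Z}$ be a collection of subsets of a set $E$ that is a
  lattice under inclusion, and let $r:\mc{Z}\to\mathbb{Z}$.  Some
  matroid on $E$ has $\mc{Z}$ as its set of cyclic flats, with ranks
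  given by $r$, if and only if
  \begin{itemize}
  \item[(Z1)] $r(\hat{0})=0$,
  \item[(Z2)] $0<r(Y)-r(X)<|Y-X|$ for all $X,Y\in\mc{Z}$ with
    $X\subsetneq Y$, and
  \item[(Z3)] $r(X)+r(Y)-r(X\join Y)-r(X\meet Y)\geq |(X\cap
    Y)-(X\meet Y)|$ for all $X,Y\in\mc{Z}$.
  \end{itemize}
\end{prop}

For a function $b:L\to\mathbb{Z}$ and a set $K\subseteq L$, let $b(K)$
be $\sum_{x\in K}b(x)$.  Given any $g:L\to\mathbb{Z}$, recursion from
the top of $L$ shows that there is a unique function
$\beta_g:L\to\mathbb{Z}$ with
\begin{equation}\label{eq:beta}
  \beta_g(F_x)=g(\hat{1})-g(x)\qquad\text{for all }x\in L.
\end{equation}
Note that $\beta_g(\hat{1})=0$ and that the values of $\beta_g$ on a
filter depend only on the values of $g$ on that filter.  Also, if
$b(\hat{1})=0$ and $g(x)=b(L-F_x)$ for all $x$, then $\beta_g=b$.

When $g$ is the rank function on $\mc{Z}(M)$ and $M$ has no isthmuses,
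$\beta_g$ is the function $\beta$ of Bonin, Kung, and de
Mier~\cite{bkm}, which is dual to Mason's function
$\alpha$~\cite{mason}.  The next lemma is~\cite[Lemma~3.1]{bkm}, with
the same proof, stated for an arbitrary function.

\begin{lemma}\label{lem:ie}
  Let $g:L\to\mathbb{Z}$ and let $a_1,\ldots,a_t$, with $t\geq 1$, be
  elements of $F_x$, not necessarily distinct.  Then
  $$\beta_g\bigl(F_x-(F_{a_1}\cup\cdots\cup F_{a_t})\bigr)=
  \sum_{\emptyset\ne J\subseteq[t]}(-1)^{|J|+1}
  g\bigl(\bigvee_{j\in J}a_j\bigr)\,-\,g(x).$$
\end{lemma}

\begin{proof}
  An intersection of principal filters is the principal filter of the
  join, so inclusion-exclusion and equation~(\ref{eq:beta}) give
  $$\beta_g(F_{a_1}\cup\cdots\cup F_{a_t})=
  \sum_{\emptyset\ne J\subseteq[t]}(-1)^{|J|+1}
  \Bigl(g(\hat{1})-g\bigl(\bigvee_{j\in J}a_j\bigr)\Bigr).$$
  The signs sum to $1$.  Now subtract this from
  equation~(\ref{eq:beta}).
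\end{proof}

Taking $g=r$ and $x=\hat{0}$ shows that, for any nonempty list of
cyclic flats, the right side of inequality (MI) depends only on the
set of minimal members of the list.  The same is true of the left
side.  Thus, a transversal matroid satisfies inequality (MI) for all
such lists, even those with repeated or comparable members.

Finally, we need the following case of~\cite[Corollary~3.3]{bkm}.

\begin{prop}\label{prop:pres}
  A transversal matroid $M$ with no isthmuses has a presentation that
  consists of $\beta_r(X)$ copies of $E(M)-X$ for each
  $X\in\mc{Z}(M)$.
\end{prop}

\section{Necessary and sufficient conditions for a lattice to be a
  Tr-lattice}\label{sec:main}

We begin with the consequence of our main result
(Theorem~\ref{thm:main}) that answers Bonin's two questions.

\begin{thm}\label{thm:tr}
  For a lattice $L$, the following statements are equivalent:
  \begin{itemize}
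  \item[(a)] $L$ is a Tr-lattice;
  \item[(b)] each element of $L$ has at most two covers;
  \item[(c)] whenever $\mc{Z}(M)\cong L$, all minors of $M$ are
    transversal.
  \end{itemize}
\end{thm}

Applying this to $L$ and to its order dual gives the best possible
form of~\cite[Theorem~3.1]{trl}, where $L$ is assumed to have
dimension at most two and its antichains are assumed to generate
distributive sublattices.

\begin{cor}\label{cor:bi}
  All matroids $M$ with $\mc{Z}(M)\cong L$ are both transversal and
  cotransversal if and only if each element of $L$ has at most two
  covers and covers at most two elements.  In that case, all minors of
  these matroids are also both transversal and cotransversal.
\end{cor}

The following notion takes the place of MI-orderings.

\begin{dfn}
  A \emph{cell} of a lattice $L$ is a set of the form $F_x-(F_y\cup
  F_z)$, where $y,z\in F_x$ and possibly $y=z$.  A nonempty antichain
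  $A$ of $L$ is \emph{cellular} if the indicator function of $D(A)$ is
  a nonnegative linear combination of indicator functions of cells.
\end{dfn}

There are at most $|L|^3$ cells, so whether $A$ is cellular is decided
by a linear program of size polynomial in $|L|$.

\begin{thm}\label{thm:main}
  \mbox{}
  \begin{enumerate}
  \item[(i)] Let $A$ be a nonempty antichain in a lattice $L$.  The
    antichain $\phi(A)$ satisfies inequality (MI) for every matroid
    $M$ and every isomorphism $\phi:L\to\mc{Z}(M)$ if and only if $A$
    is cellular.
  \item[(ii)] All minors of a matroid $M$ are transversal if and only
    if, for each $X\in\mc{Z}(M)$ that has at least three covers and
    each set $C$ with $X\subseteq C\subseteq E(M)$,
    \begin{equation}\label{eq:local}
      r(C)\leq\sum_{\emptyset\ne\mc{F}\subseteq\cov(X)}
      (-1)^{|\mc{F}|+1}r\bigl(C\cup\bigcup(\mc{F})\bigr).
    \end{equation}
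  \end{enumerate}
\end{thm}

Let us first see how part (i) contains the first part
of~\cite[Theorem~3.4]{trl}.  Given an ordering $a_1,\ldots,a_t$ of an
antichain $A$, set $m_k=a_1\meet\cdots\meet a_k$ and
$D_k=D(\{a_1,\ldots,a_k\})$.  An MI-ordering satisfies $m_k\join
a_{k+1}=a_k\join a_{k+1}$ for $1\leq k<t$.  Hence any element above
both $m_k$ and $a_{k+1}$ is above $a_k$, so $D_k\cap
F_{a_{k+1}}=\emptyset$.  It follows that $D_{k+1}$ is the disjoint
union of $D_k$ and the cell $F_{m_{k+1}}-(F_{m_k}\cup F_{a_{k+1}})$.
Since $D_1=\emptyset$, the set $D(A)$ is a disjoint union of cells, so
$A$ is cellular.

The obstacle in proving inequality (MI) from the lattice alone is that
its left side involves an intersection, which may have larger rank
than the meet.  We get around this by adjoining the intersection to
every cyclic flat.  For $C\subseteq E(M)$, define
$g_C:\mc{Z}(M)\to\mathbb{Z}$ by
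$$g_C(X)=r(X\cup C),$$
and shorten $\beta_{g_C}$ to $\beta_C$.  Thus,
$\beta_\emptyset=\beta_r$.  If $X$ is the join of the cyclic flats in
$\mc{F}$, then $g_C(X)=r\bigl(C\cup\bigcup(\mc{F})\bigr)$.  The proof
of Theorem~\ref{thm:main} occupies the next six lemmas; the first
three give part (i).

\begin{lemma}\label{lem:cell}
  If $C\subseteq E(M)$ and $K$ is a cell of $\mc{Z}(M)$, then
  $\beta_C(K)\geq 0$.  In particular, $\beta_C(X)\geq 0$ for each
  cyclic flat $X$ with at most two covers.
\end{lemma}

\begin{proof}
  Let $K=F_X-(F_Y\cup F_Z)$, where $X\subseteq Y\cap Z$.  By
  Lemma~\ref{lem:ie},
  \begin{equation}\label{eq:cell}
    \beta_C(K)=r(Y\cup C)+r(Z\cup C)-r(Y\cup Z\cup C)-r(X\cup C).
  \end{equation}
  This is nonnegative by semimodularity, since $X\cup C\subseteq(Y\cup
  C)\cap(Z\cup C)$.  If $\cov(X)=\{Y,Z\}$, where possibly $Y=Z$, then
  $K=\{X\}$.  If $X$ has no covers, then $X=\hat{1}$ and
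  $\beta_C(X)=0$.
\end{proof}

\begin{lemma}\label{lem:cellular}
  Every cellular antichain $\mc{A}$ of $\mc{Z}(M)$ satisfies
  inequality (MI).
\end{lemma}

\begin{proof}
  Let $I=\bigcap(\mc{A})$ and let $X$ be the meet of $\mc{A}$.  Since
  $X\subseteq I\subseteq\bigcup(\mc{F})$ for each nonempty
  $\mc{F}\subseteq\mc{A}$, applying Lemma~\ref{lem:ie} to $g_I$ gives
  $$\beta_I\bigl(D(\mc{A})\bigr)=
  \sum_{\emptyset\ne\mc{F}\subseteq\mc{A}}
  (-1)^{|\mc{F}|+1}r\bigl(\bigcup(\mc{F})\bigr)\,-\,r(I).$$
  The left side is a nonnegative combination of numbers $\beta_I(K)$
  with $K$ a cell, so it is nonnegative by Lemma~\ref{lem:cell}.
\end{proof}

\begin{lemma}\label{lem:farkas}
  If a nonempty antichain $A$ of $L$ is not cellular, then there are a
  matroid $M$ and an isomorphism $\phi:L\to\mc{Z}(M)$ for which
  $\phi(A)$ violates inequality (MI).
\end{lemma}

\begin{proof}
  Neither $D(A)$ nor any cell contains $\hat{1}$.  By Farkas' lemma
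  over $\mathbb{Q}$, after clearing denominators, there is a function
  $b_0:L-\{\hat{1}\}\to\mathbb{Z}$ with $b_0\bigl(D(A)\bigr)\leq-1$
  and $b_0(K)\geq 0$ for all cells $K$.  Set $b(\hat{1})=0$ and
  $b(x)=|L|\,b_0(x)+1$ for $x\ne\hat{1}$.  Then $b\bigl(D(A)\bigr)<0$,
  while $b(K)\geq|K|$ for all cells $K$.

  Define $\rho(x)=b(L-F_x)$, so $\rho(\hat{0})=0$ and $\beta_\rho=b$.
  If $x<y$, then $F_x-F_y$ is a nonempty cell, so
  $\rho(y)-\rho(x)=b(F_x-F_y)>0$.  For all $x,y\in L$,
  Lemma~\ref{lem:ie} gives
  $$\rho(x)+\rho(y)-\rho(x\join y)-\rho(x\meet y)=
  b\bigl(F_{x\meet y}-(F_x\cup F_y)\bigr)\geq 0.$$
  Take disjoint sets $S_w$, for $w\in L-\{\hat{0}\}$, each with more
  than $\rho(\hat{1})$ elements, and set
  $\phi(x)=\bigcup_{\hat{0}<w\leq x}S_w$.  The map $\phi$ is an order
  embedding with $\phi(x)\cap\phi(y)=\phi(x\meet y)$.  Thus, by
  Proposition~\ref{prop:axioms}, the sets $\phi(x)$, with ranks
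  $\rho(x)$, are the cyclic flats of a matroid.  Let $z$ be the meet
  of $A$.  For $\phi(A)$, the left side of inequality (MI) is
  $\rho(z)$.  By Lemma~\ref{lem:ie}, the right side is
  $\rho(z)+b\bigl(D(A)\bigr)$, which is smaller.
\end{proof}

For part (ii), we use two elementary facts about contractions.

\begin{lemma}\label{lem:contract}
  Let $C\subseteq E(M)$.
  \begin{itemize}
  \item[(a)] If $X\in\mc{Z}(M)$, then $\cl(X\cup C)-C$ is in
    $\mc{Z}(M/C)$.
  \item[(b)] If $B\in\mc{Z}(M/C)$, then some $\bar{B}\in\mc{Z}(M)$
    satisfies $\bar{B}\cup C=B\cup C$.
  \end{itemize}
\end{lemma}

\begin{proof}
  The set $Y=\cl(X\cup C)-C$ is a flat of $M/C$.  Let $e\in Y$.  Since
  $X$ is cyclic, $X-e$ spans $X$, so $e\in\cl\bigl((X-e)\cup
  C\bigr)\subseteq\cl\bigl((Y-e)\cup C\bigr)$.  Thus, $Y$ is cyclic in
  $M/C$.

  For part (b), let $\bar{B}$ be the union of the circuits of $M$ in
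  the flat $B\cup C$.  Each element of $B$ is in a circuit of $M/C$
  inside $B$, and so in a circuit of $M$ inside $B\cup C$.  Hence
  $B\subseteq\bar{B}\subseteq B\cup C$.
\end{proof}

\begin{lemma}\label{lem:suff}
  If $\beta_C(X)\geq 0$ for all $C\subseteq E(M)$ and $X\in\mc{Z}(M)$,
  then all minors of $M$ are transversal.
\end{lemma}

\begin{proof}
  It is enough to treat a contraction $N=M/C$, where $C$ may be empty.
  Let $\{B_1,\ldots,B_t\}$ be a nonempty antichain in $\mc{Z}(N)$,
  choose $\bar{B}_1,\ldots,\bar{B}_t$ as in Lemma~\ref{lem:contract},
  and set $I=(B_1\cap\cdots\cap B_t)\cup C$.  Thus, $\bar{B}_j\cup
  I=B_j\cup C$ for each $j$, and $g_I(\hat{0})=r(I)$.  By the
  hypothesis and Lemma~\ref{lem:ie},
  \begin{align*}
    0&\leq\beta_I\bigl(\mc{Z}(M)-(F_{\bar{B}_1}\cup\cdots\cup
    F_{\bar{B}_t})\bigr)\\
    &=\sum_{\emptyset\ne J\subseteq[t]}(-1)^{|J|+1}
    r\bigl(C\cup\bigcup_{j\in J}B_j\bigr)\,-\,r(I)\\
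    &=\sum_{\emptyset\ne J\subseteq[t]}(-1)^{|J|+1}
    r_N\bigl(\bigcup_{j\in J}B_j\bigr)\,-\,r_N(B_1\cap\cdots\cap B_t).
  \end{align*}
  (In the last step, the terms $r(C)$ cancel since the signs sum to
  $1$.)  By Proposition~\ref{prop:mi}, $N$ is transversal.
\end{proof}

\begin{lemma}\label{lem:nec}
  Let $X\in\mc{Z}(M)-\{\hat{1}\}$ and $X\subseteq C\subseteq E(M)$.
  If $M/C$ is transversal, then inequality~(\ref{eq:local}) holds.
\end{lemma}

\begin{proof}
  Let $Y_1,\ldots,Y_t$ be the covers of $X$.  By
  Lemma~\ref{lem:contract}, the sets $\cl(Y_j\cup C)-C$ form a list of
  cyclic flats of $M/C$.  As noted after Lemma~\ref{lem:ie}, this list
  satisfies inequality (MI) in $M/C$, so the right side of that
  inequality is nonnegative; that is,
  $$0\leq\sum_{\emptyset\ne J\subseteq[t]}(-1)^{|J|+1}
  \Bigl(r\bigl(C\cup\bigcup_{j\in J}Y_j\bigr)-r(C)\Bigr).$$
  This is inequality~(\ref{eq:local}).
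\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Part (i) is Lemmas~\ref{lem:cellular} and~\ref{lem:farkas}.  In part
  (ii), necessity follows from Lemma~\ref{lem:nec}.  For sufficiency,
  we verify the hypothesis of Lemma~\ref{lem:suff}.  If $X$ has at
  most two covers, then $\beta_C(X)\geq 0$ by Lemma~\ref{lem:cell}.
  Otherwise, since $F_X-F_{\cov(X)}=\{X\}$, Lemma~\ref{lem:ie} gives
  $$\beta_C(X)=\sum_{\emptyset\ne\mc{F}\subseteq\cov(X)}
  (-1)^{|\mc{F}|+1}r\bigl(C\cup\bigcup(\mc{F})\bigr)\,-\,r(C\cup X),$$
  which is nonnegative by inequality~(\ref{eq:local}) for the set
  $C\cup X$.
\end{proof}

Theorem~\ref{thm:tr} now follows.  If statement (b) holds, then the
condition in part (ii) of Theorem~\ref{thm:main} is vacuous, so (c)
holds.  Clearly (c) implies (a).  That (a) implies (b)
is~\cite[Theorem~4.1]{trl}; Corollary~\ref{cor:k} below includes
another proof.

The argument also yields a presentation of every minor.

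\begin{cor}\label{cor:pres}
  Assume $M$ has no isthmuses and all its minors are transversal.  For
  disjoint sets $C,R\subseteq E(M)$, the minor $M/C\del R$ has a
  presentation that consists of $\beta_C(X)$ copies of
  $E(M)-\bigl(\cl(X\cup C)\cup R\bigr)$ for each $X\in\mc{Z}(M)$.
\end{cor}

\begin{proof}
  Removing $R$ from each set in a presentation gives a presentation of
  the deletion, so we may assume $R=\emptyset$.  By
  Theorem~\ref{thm:main} and its proof, $\beta_I$ is nonnegative for
  all $I\subseteq E(M)$.  The matroid $N=M/C$ has no isthmuses.  For
  $B\in\mc{Z}(N)$, let $\gamma(B)$ be the sum of $\beta_C(X)$ over all
  $X$ with $\cl(X\cup C)-C=B$.  By Lemma~\ref{lem:contract} and
  Proposition~\ref{prop:pres}, it suffices to show that
  $\gamma=\beta_{r_N}$.

  Fix $B\in\mc{Z}(N)$, set $I=B\cup C$, and let $G$ be the filter
  $\{X\in\mc{Z}(M)\,:\,B\subseteq\cl(X\cup C)\}$, which contains
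  $\bar{B}$.  The functions $g_C$ and $g_I$ agree on $G$, so $\beta_C$
  and $\beta_I$ do too.  Thus,
  $$r(M)-r(I)=\beta_C(F_{\bar{B}})\leq\beta_C(G)=\beta_I(G)\leq
  \beta_I\bigl(\mc{Z}(M)\bigr)=r(M)-r(I).$$
  Hence, in $\mc{Z}(N)$, we have $\gamma(F_B)=\beta_C(G)=r(N)-r_N(B)$,
  which is equation~(\ref{eq:beta}) for $r_N$.
\end{proof}

When $\mc{Z}(M)$ is a Tr-lattice, the multiplicity $\beta_C(X)$, for
$X\ne\hat{1}$, is simply the right side of equation~(\ref{eq:cell}),
where $\cov(X)=\{Y,Z\}$.

\section{The inequalities that are necessary for a given
  lattice}\label{sec:essential}

By Theorem~\ref{thm:tr}, when no element has three covers, none of the
inequalities in Proposition~\ref{prop:mi} needs to be checked.  In
this section we determine, for every lattice, which ones do.

\begin{dfn}
  An antichain $A$ of a lattice, with meet $z$, is \emph{essential} if
  $|A|\geq 3$ and $F_A\cup\{z\}$ is closed under meets.
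\end{dfn}

\begin{thm}\label{thm:essential}
  \mbox{}
  \begin{enumerate}
  \item[(i)] A matroid $M$ is transversal if and only if each
    essential antichain of $\mc{Z}(M)$ satisfies inequality (MI).
  \item[(ii)] For each essential antichain $A$ of a lattice $L$, there
    are a matroid $M$ and an isomorphism $\phi:L\to\mc{Z}(M)$ for
    which $\phi(A)$ is the one and only antichain that violates
    inequality (MI).
  \end{enumerate}
\end{thm}

Thus, a set of antichains of $L$ suffices to test transversality for
all matroids with lattice $L$ if and only if it includes every
essential antichain.

If $x$ has at least three covers, then $\cov(x)$ is essential, since
its meet is $x$ and $F_{\cov(x)}\cup\{x\}=F_x$.  On the other hand,
let $A$ be essential, with meet $z$.  The meet of two distinct
elements of $A$ is not in $F_A$, so it is $z$.  Hence each element of
$A$ is above or equal to some cover of $z$, and no cover serves two
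elements, so $|A|\leq|\cov(z)|$.  Theorem~\ref{thm:essential}
therefore has the following corollary, in which the case $k=2$ is the
characterization of Tr-lattices.

\begin{cor}\label{cor:k}
  For an integer $k\geq 2$ and a lattice $L$, the following statements
  are equivalent:
  \begin{itemize}
  \item[(a)] each element of $L$ has at most $k$ covers;
  \item[(b)] if $\mc{Z}(M)\cong L$ and inequality (MI) holds for all
    nonempty antichains of at most $k$ cyclic flats, then $M$ is
    transversal.
  \end{itemize}
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:essential}, part (i)]
  By Proposition~\ref{prop:mi}, we must show that if some antichain
  $\mc{B}$ violates inequality (MI), then some essential antichain
  does.  Deleting isthmuses changes neither the cyclic flats nor these
  inequalities, so assume $E(M)\in\mc{Z}(M)$.

  Suppose first that $\beta_r(X)<0$ for some $X\in\mc{Z}(M)$.  By
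  Lemma~\ref{lem:cell}, $X$ has at least three covers, so $\cov(X)$ is
  essential.  For this antichain, the right side of inequality (MI) is
  $r(X)+\beta_r(X)$ by Lemma~\ref{lem:ie}, and the left side is at
  least $r(X)$, so the inequality fails.  Thus, we may assume that
  $\beta_r$ is nonnegative.

  For $Y\subseteq E(M)$, let $G(Y)$ be the nonempty filter of cyclic
  flats that contain $Y$, let $\mc{A}(Y)$ be its set of minimal
  members, and set
  $$f(Y)=\beta_r\bigl(\mc{Z}(M)-G(Y)\bigr)
  =\sum_{X\in\mc{Z}(M)\,:\,Y\not\subseteq X}\beta_r(X).$$
  For fixed $X$, the function of $Y$ that is $1$ if $Y\not\subseteq X$
  and $0$ otherwise is semimodular, so
  $$f(Y)+f(Y')\geq f(Y\cup Y')+f(Y\cap Y')$$
  for all $Y,Y'\subseteq E(M)$.  By Lemma~\ref{lem:ie}, $f(Y)$ is the
  right side of inequality (MI) for $\mc{A}(Y)$; in particular,
  $f(X)=r(X)$ for $X\in\mc{Z}(M)$.

  Call $Y$ \emph{bad} if $f(Y)<r(Y)$.  If $Y$ is bad, then $\mc{A}(Y)$
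  violates inequality (MI) since $Y\subseteq\bigcap(\mc{A}(Y))$.  The
  set $I=\bigcap(\mc{B})$ is bad, since $F_{\mc{B}}\subseteq G(I)$
  gives
  $$f(I)\leq\beta_r\bigl(\mc{Z}(M)-F_{\mc{B}}\bigr)<r(I).$$
  Also, $I$ contains the cyclic flat $\cl(\emptyset)$.  We may
  therefore choose a cyclic flat $Z$ that is maximal among those
  contained in bad sets, and then choose a set $Y$ that is minimal
  among the bad sets that contain $Z$.

  We claim that $\cl(Y\cup W)$ is cyclic whenever $W\in\mc{Z}(M)$ and
  $Z\subsetneq W$.  Let $T$ be the largest cyclic flat in $\cl(Y\cup
  W)$, so $W\subseteq T$.  It suffices to show that $Y\subseteq T$, so
  suppose not.  Then $Z\subseteq Y\cap T\subsetneq Y$, so $Y\cap T$ is
  not bad by the choice of $Y$.  The set $Y\cup T$ contains $W$, so it
  is not bad by the choice of $Z$.  The elements of $Y-T$ are
  isthmuses of $M|\cl(Y\cup W)$, so $r(Y\cup T)=r(T)+|Y-T|$.  Thus,
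  \begin{align*}
    f(Y)&\geq f(Y\cup T)+f(Y\cap T)-f(T)\\
    &\geq r(Y\cup T)+r(Y\cap T)-r(T)\\
    &=|Y-T|+r(Y\cap T)\\
    &\geq r(Y).
  \end{align*}
  This is impossible since $Y$ is bad, so the claim holds.

  The antichain $\mc{A}=\mc{A}(Y)$ violates inequality (MI), so
  $|\mc{A}|\geq 3$.  Its meet $Z'$ contains $Z$, and
  $F_{\mc{A}}=G(Y)$.  Let $U,V\in G(Y)$ and set $W=U\meet V$, so
  $Z'\subseteq W$.  If $W\ne Z'$, then, by the claim, $\cl(Y\cup W)$
  is a cyclic flat.  It is contained in both $U$ and $V$, and so in
  $W$; hence $W\in G(Y)$.  Thus, $F_{\mc{A}}\cup\{Z'\}$ is closed
  under meets, so $\mc{A}$ is essential.
\end{proof}

For part (ii), we use the ranks $|L-F_x|$, which are also the starting
point of the proof of~\cite[Theorem~4.1]{trl}.  That proof adjusts the
ranks; we keep them and instead enlarge one intersection.

\begin{proof}[Proof of Theorem~\ref{thm:essential}, part (ii)]
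  Let $z$ be the meet of $A$.  Set $\rho(x)=|L-F_x|$, so
  $\beta_\rho(x)=1$ for all $x\ne\hat{1}$.  Take pairwise disjoint
  sets $P$ and $S_w$, for $w\in L-\{\hat{0}\}$, with $|P|=|D(A)|+1$
  and $|S_w|=|L|$.  Define
  $$\phi(x)=
  \begin{cases}
    P\cup\bigcup_{\hat{0}<w\leq x}S_w,&\text{if }x\in F_A,\\[2pt]
    \bigcup_{\hat{0}<w\leq x}S_w,&\text{otherwise.}
  \end{cases}$$
  Since $F_A$ is a filter that does not contain $\hat{0}$, we have
  $\phi(x)\subseteq\phi(y)$ if and only if $x\leq y$.  Let $B$ be a
  nonempty subset of $L$, with meet $m$.  Call $B$ \emph{exceptional}
  if $B\subseteq F_A$ and $m\notin F_A$; in that case $m=z$ since $A$
  is essential.  From the definition of $\phi$,
  \begin{equation}\label{eq:int}
    \bigcap_{x\in B}\phi(x)=
    \begin{cases}
      \phi(z)\cup P,&\text{if $B$ is exceptional,}\\
      \phi(m),&\text{otherwise.}
    \end{cases}
  \end{equation}

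  Give $\phi(x)$ the rank $\rho(x)$.  Property (Z1) is clear.  If
  $x<y$, then
  $$0<\rho(y)-\rho(x)<|L|=|S_y|\leq|\phi(y)-\phi(x)|,$$
  which is property (Z2).  By Lemma~\ref{lem:ie}, the left side of
  (Z3) for $\phi(x)$ and $\phi(y)$ is $|F_{x\meet y}-(F_x\cup F_y)|$.
  By equation~(\ref{eq:int}), the right side is zero unless $\{x,y\}$
  is exceptional, when it is $|D(A)|+1$.  In that case $x\meet y=z$
  and $x,y\in F_A$.  The elements of $A$ are minimal in $F_A$, so
  $F_z-(F_x\cup F_y)$ contains the disjoint sets $D(A)$ and
  $A-\{x,y\}$.  The latter is nonempty since $|A|\geq 3$, so (Z3)
  holds.  Let $M$ be the matroid on $\phi(\hat{1})$ given by
  Proposition~\ref{prop:axioms}.

  The set $A$ is exceptional, so $\phi(z)\cup P$ is the intersection
  of the cyclic flats in $\phi(A)$.  It is therefore a flat whose
  largest cyclic flat is their meet, $\phi(z)$.  Hence its rank is
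  $\rho(z)+|P|$.

  Now let $B$ be any nonempty antichain of $L$, with meet $m$.  By
  Lemma~\ref{lem:ie}, the right side of inequality (MI) for $\phi(B)$
  is $\rho(m)+|D(B)|$.  If $B$ is not exceptional, then the left side
  is $\rho(m)$, so the inequality holds.  If $B$ is exceptional, then
  $m=z$ and the inequality reads
  $$|F_z-F_A|+1\leq|F_z-F_B|.$$
  Since $F_B\subseteq F_A\subseteq F_z$, this fails precisely when
  $F_B=F_A$, that is, when $B=A$.
\end{proof}

\section{Examples and constructions}\label{sec:examples}

We first look at essential antichains in two cases, and then use
Theorem~\ref{thm:tr} to settle several more questions from~\cite{trl}.

An essential antichain need not be a set of covers.  Consider the
lattice on $\{\hat{0},a',a,b,c,\hat{1}\}$ in which $a'<a$ is the only
relation among $a',a,b,c$.  Its essential antichains are
$\cov(\hat{0})=\{a',b,c\}$ and $\{a,b,c\}$.  By
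Theorem~\ref{thm:essential}, some matroid with this lattice satisfies
inequality (MI) for every nonempty set of covers and yet is not
transversal.  Distributive lattices admit no such examples.

\begin{cor}
  If $\mc{Z}(M)$ is distributive, then $M$ is transversal if and only
  if $\cov(X)$ satisfies inequality (MI) for each cyclic flat $X$ with
  at least three covers.
\end{cor}

\begin{proof}
  Let $A$ be an essential antichain, with meet $z$, in a distributive
  lattice, and let $a,a'\in A$ be distinct.  For each cover $c$ of
  $z$, we have $(a\join c)\meet(a'\join c)=(a\meet a')\join c=c$, so
  $c\in F_A$.  Thus, $F_A=F_z-\{z\}$, so $A=\cov(z)$.  Now apply
  Theorem~\ref{thm:essential}.
\end{proof}

The next result answers~\cite[Problems~1(d) and~1(e)]{trl}.

\begin{thm}
  Let $L$ be a Tr-lattice.  Any subset $L'$ of $L$ that is closed
  under meets and has a greatest element is a Tr-lattice in the
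  induced order.  In particular, this holds for each sublattice of $L$
  and for $I\cup\{\hat{1}\}$ whenever $I$ is an order ideal of $L$.
\end{thm}

\begin{proof}
  The ordered set $L'$ is a lattice with the same meets as $L$.
  Suppose $x$ has three covers in $L'$.  For each of them, choose a
  cover of $x$ in $L$ that is less than or equal to it.  Any two of
  the three covers in $L'$ have meet $x$, so the chosen elements are
  distinct, contrary to Theorem~\ref{thm:tr}.  Thus, $L'$ is a
  Tr-lattice by the same theorem.
\end{proof}

The \emph{lexicographic sum} of lattices $L_x$, indexed by the
elements $x$ of a lattice $L$, consists of the pairs $(x,a)$ with
$a\in L_x$, where $(x,a)\leq(y,b)$ if $x<y$, or if $x=y$ and $a\leq
b$.  By~\cite[Theorem~5.5]{trl}, it is a Tr-lattice if each $L_x$ is
one and $L$ has width at most two.  The exact condition is as follows.

\begin{thm}
  A lexicographic sum of lattices $L_x$, for $x\in L$, is a Tr-lattice
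  if and only if $L$ and all $L_x$ are Tr-lattices.
\end{thm}

\begin{proof}
  If $a$ is not the greatest element of $L_x$, then the covers of
  $(x,a)$ are the pairs $(x,b)$ with $b\in\cov(a)$.  Otherwise they
  are the pairs $(y,\hat{0})$ with $y\in\cov(x)$.  Apply
  Theorem~\ref{thm:tr}.
\end{proof}

Lastly, we answer~\cite[Problem~2]{trl} for Tr-lattices.  The lower
bound in the proof is the Ramsey argument that shows that interval
orders have unbounded dimension; see~\cite{brt} and~\cite{tomt}.

\begin{thm}
  For each positive integer $d$, there is a lattice of dimension $d$
  such that both it and its order dual are Tr-lattices.
\end{thm}

\begin{proof}
  Fix $n\geq 2$.  For $1\leq i<j\leq n$, take distinct elements
  $l_{ij}$, $e_{ij}$, and $u_{ij}$.  Label $l_{ij}$ by $2i$ and
  $u_{ij}$ by $2j+1$, and arrange the labelled elements in a chain $Q$
  by increasing label, breaking ties arbitrarily.  Let $L_n$ be the
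  order generated by $Q$ and the relations $l_{ij}<e_{ij}<u_{ij}$.
  The elements strictly above $e_{ij}$ are those of $F_{u_{ij}}$, and
  $e_{ij}<e_{hk}$ if and only if $j<h$.

  Set $e_{ij}^+=u_{ij}$ and $q^+=q$ for $q\in Q$.  Incomparable
  elements $p$ and $q$ of $L_n$ have the least upper bound
  $\max(p^+,q^+)$, and $L_n$ has a least element, so $L_n$ is a
  lattice.  The only cover of $e_{ij}$ is $u_{ij}$.  A cover of $q\in
  Q$ is either its successor in $Q$ or the element $e_{ij}$, if there
  is one, with $l_{ij}=q$.  The dual statements also hold, so $L_n$
  and its order dual are Tr-lattices.  The same reasoning applies
  after any set of elements $e_{ij}$ is removed.

  Suppose $L_n$ is embedded in a product of $d$ chains.  For $i<j<k$,
  we have $e_{ij}\not\leq e_{jk}$, so we can color $\{i,j,k\}$ by a
  coordinate in which $e_{ij}$ exceeds $e_{jk}$.  If $n$ is large,
  then by Ramsey's theorem there are $h<i<j<k$ for which $\{h,i,j\}$
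  and $\{i,j,k\}$ have the same color.  In that coordinate, $e_{hi}$
  exceeds $e_{jk}$, contrary to $e_{hi}<e_{jk}$.  Thus, $L_n$ has
  dimension greater than $d$ for large $n$.

  Now remove the elements $e_{ij}$ one at a time, ending with the
  chain $Q$.  By Hiraguchi's theorem (see~\cite[Chapter~1]{tomt}),
  removing one element of an ordered set lowers its dimension by at
  most one, so some lattice in this sequence has dimension $d$.
\end{proof}

\section{Open problems}

Of the problems in~\cite{trl}, we have not addressed Problems~3 and~4,
nor the part of Problem~2 about lattices whose antichains all have
MI-orderings.  We add the following questions.
\begin{enumerate}
\item If an antichain $A$ is cellular, must $D(A)$ be a disjoint union
  of cells?
\item What are the excluded minors for the class of matroids in part
  (ii) of Theorem~\ref{thm:main}?
\item Given a presentation of a transversal matroid, how hard is it to
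  decide whether the matroid is in that class?
\item Which matroids in that class are minors of matroids whose
  lattices of cyclic flats are Tr-lattices?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{bastida} S.~Bastida, Contracting a single element in a
  transversal matroid, arXiv:2405.09088 (2024).

\bibitem{brt} K.~P.~Bogart, I.~Rabinovitch, and W.~T.~Trotter, A bound
  on the dimension of interval orders, \emph{J. Combin. Theory Ser.~A}
  \textbf{21} (1976) 319--328.

\bibitem{trl} J.~E.~Bonin, Transversal lattices, \emph{Electron. J.
    Combin.} \textbf{15} (2008) R15.  (Results and problems are
  numbered as in arXiv:math/0702345.)

\bibitem{bkm} J.~E.~Bonin, J.~P.~S.~Kung, and A.~de Mier,
  Characterizations of transversal and fundamental transversal
  matroids, \emph{Electron. J. Combin.} \textbf{18} (2011) P106;
  arXiv:1009.3435.

\bibitem{cyclic} J.~E.~Bonin and A.~de Mier, The lattice of cyclic
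  flats of a matroid, \emph{Ann. Comb.} \textbf{12} (2008) 155--170.

\bibitem{ingleton} A.~W.~Ingleton, Transversal matroids and related
  structures, in: \emph{Higher Combinatorics}, M.~Aigner, ed. (Reidel,
  Dordrecht, 1977) 117--131.

\bibitem{mason} J.~H.~Mason, On a class of matroids arising from paths
  in graphs, \emph{Proc. London Math. Soc.} (3) \textbf{25} (1972)
  55--74.

\bibitem{ox} J.~G.~Oxley, \emph{Matroid Theory}, second edition
  (Oxford University Press, Oxford, 2011).

\bibitem{sims} J.~A.~Sims, \emph{Some Problems in Matroid Theory}
  (doctoral thesis, University of Oxford, 1980).

\bibitem{toft} G.~Toft, A new minor-closed class of transversal
  matroids, arXiv:2511.13089 (2025).

\bibitem{tomt} W.~T.~Trotter, \emph{Combinatorics and Partially
    Ordered Sets: Dimension Theory} (Johns Hopkins University Press,
  Baltimore, 1992).

\end{thebibliography}

\end{document}
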